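\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{lm}{Lemma}[section]
\newtheorem{tr}{Theorem}
\newtheorem{pr}{Proposition}[section]

\begin{document}

\title[Supersymmetric polynomials in characteristic $p$]{A short proof of the
generation theorem for supersymmetric polynomials in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic zero, generators of the algebra $A_s$ of
supersymmetric polynomials were found by Stembridge \cite{s}. In characteristic
$p$, generators were conjectured by La Scala and Zubkov \cite{lz}. Their
conjecture is the main theorem of Grishkov, Marko and Zubkov \cite{gmz}.

We give a short proof of this theorem that uses only partial fractions, the
Vandermonde determinant and the fundamental theorem on symmetric polynomials.
It works over every field of positive characteristic and gives a smaller set of
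generators than the conjectured one.
\end{abstract}
\maketitle

\section*{Introduction and notation}

Fix a field $K$ of characteristic $p>0$ and two lists of variables
$x=(x_1,\ldots,x_m)$ and $y=(y_1,\ldots,y_n)$, where $m,n\geq 1$. Call
$f\in K[x,y]$ \emph{supersymmetric} if it is symmetric in $x$, symmetric in $y$,
and
\[\frac{d}{dT}\big(f|_{x_1=y_1=T}\big)=0.\]
The last condition says that every exponent of $T$ in $f|_{x_1=y_1=T}$ is a
multiple of $p$. Supersymmetric polynomials form a $K$-algebra $A_s$.

For a finite, possibly empty, list of variables $z$, let $\sigma_i(z)$ be its
$i$-th elementary symmetric polynomial, and put
\[E_z=\prod_i(1+z_it)=\sum_{i\geq 0}\sigma_i(z)t^i,\qquad\text{so that}\qquad
E_z^p=\sum_{i\geq 0}\sigma_i(z)^pt^{pi}.\]
The polynomials $c_r=c_r(x|y)$ are defined by the power series
\[\sum_{r\geq 0}c_rt^r=E_x/E_y.\]
Thus $c_r=\sum_{i=0}^r(-1)^{r-i}\sigma_i(x)h_{r-i}(y)$, where the $h_j$ are the
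complete symmetric polynomials.

Following \cite{lz}, we say that a homogeneous polynomial is \emph{$p$-balanced}
if, in each of its monomials and for all $i,j$, the exponents of $x_i$ and $y_j$
add up to a multiple of $p$. The $p$-balanced elements of $A_s$ generate a
subalgebra $A_s(p)$. It contains every $\sigma_j(y)^p$, since all exponents in
this polynomial are multiples of $p$.

Our aim is to prove the next statement. Its second sentence is Conjecture 5.2 of
\cite{lz} and Theorem 1 of \cite{gmz}.

\begin{tr}\label{main}
The elements $c_r$ for $r\geq 0$ and $\sigma_j(y)^p$ for $1\leq j\leq n$ generate
the $K$-algebra $A_s$. In particular, $A_s=A_s(p)[c_r : r\geq 0]$.
\end{tr}

The motivation comes from invariant theory, where the case of characteristic zero
is due to Kantor and Trishin \cite{kt}. For the rest of this introduction only,
suppose that $K$ is algebraically closed and $p\neq 2$. Let $R_{pol}$ be the
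algebra of polynomial functions on the supergroup $GL(m|n)$ that are invariant
under conjugation. Write $C$ for the generic supermatrix, $C_{00}$ and $C_{11}$
for its diagonal blocks, $Ber(C)$ for its Berezinian, and $C_r$ for its
supertrace on the $r$-th exterior power of the natural supermodule. For a square
matrix $M$ with commuting entries, let $\sigma_i(M)$ be the coefficient of $t^i$
in $\det(1+tM)$. As in \cite{gmz}, Theorem \ref{main} implies Conjecture 5.1 of
\cite{lz}, which asserts that $R_{pol}$ is generated by its elements
\[C_r,\quad \sigma_i(C_{00})^p,\quad \sigma_j(C_{11})^p,\quad
\sigma_n(C_{11})^pBer(C)^k\quad (0<k<p).\]
In fact two of these four families suffice.

\begin{tr}\label{inv}
The invariants $C_r$ for $r\geq 0$ and $\sigma_j(C_{11})^p$ for $1\leq j\leq n$
generate $R_{pol}$.
\end{tr}
\begin{proof}
Let $\phi$ be the restriction of functions to the diagonal matrices
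$\mathrm{diag}(x_1,\ldots,x_m,y_1,\ldots,y_n)$. By Section 5 of \cite{lz} (see in
particular Theorem 5.2 there), the listed elements belong to $R_{pol}$, and
$\phi$ maps $R_{pol}$ injectively into $A_s$. We have $\phi(C_r)=c_r$ and
$\phi(\sigma_j(C_{11})^p)=\sigma_j(y)^p$. By Theorem \ref{main}, the subalgebra
generated by the listed elements is already mapped onto $A_s$. Hence it is all of
$R_{pol}$.
\end{proof}

The proof of Theorem \ref{main} occupies Sections 1 and 2, and it uses no result
from the references. Its relation to earlier work is discussed in Section 3.

\section{Multiples of the resultant}

In this section we allow $m=0$ or $n=0$. Consider the resultant
\[D(x|y)=\prod_{i=1}^m\prod_{j=1}^n(y_j-x_i),\]
an empty product being $1$. The following lemma is known; it is a consequence of
the factorization formula for hook Schur functions of Berele and Regev \cite{br}.
We prove it directly.

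\begin{lm}\label{res}
If $h\in K[y]$ is symmetric, then $D(x|y)h\in K[c_r : r\geq 0]$.
\end{lm}
\begin{proof}
The case $n=0$ is trivial, so let $n\geq 1$. Over the field $K(x,y)$ we have the
partial fraction decomposition
\[\frac{\prod_i(u-x_i)}{\prod_j(u-y_j)}=P(u)+\sum_{j=1}^n\frac{w_j}{u-y_j},\qquad
w_j=\frac{\prod_i(y_j-x_i)}{\prod_{l\neq j}(y_j-y_l)},\]
where $P$ is a polynomial in $u$. Expanded in descending powers of $u$, the left
side is $\sum_{r\geq 0}(-1)^rc_ru^{m-n-r}$. Comparing the coefficients of
$u^{-a-1}$ for $a\geq 0$, we see that $\mu_a=\sum_jw_jy_j^a$ is either zero or one
of the $\pm c_r$.

The $K$-linear map
\[L(F)=\sum_{j_1,\ldots,j_n=1}^nw_{j_1}\cdots w_{j_n}F(y_{j_1},\ldots,y_{j_n}),
\qquad F\in K[y],\]
sends $y_1^{a_1}\cdots y_n^{a_n}$ to $\mu_{a_1}\cdots\mu_{a_n}$. Therefore all its
values lie in $K[c_r : r\geq 0]$.

Take $F=h\Delta\, y_1^0y_2^1\cdots y_n^{n-1}$, where
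$\Delta=\prod_{l<j}(y_j-y_l)=\det(y_j^{i-1})$. The factor $\Delta$ kills every
summand of $L(F)$ with a repeated index. What remains is
\[L(F)=w_1\cdots w_n\,h\Delta\sum_{\tau\in S_n}\mathrm{sgn}(\tau)
\prod_{i=1}^ny_{\tau(i)}^{i-1}=w_1\cdots w_n\,\Delta^2h.\]
By the formula for $w_j$, this equals $\pm D(x|y)h$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $B$ be the $K$-algebra generated by all $c_r$ and $\sigma_j(y)^p$, that is, by
the coefficients of $E_x/E_y$ and $E_y^p$. After the substitution $x_1=y_1=T$, the
first series does not involve $T$ and the second involves only $T^p$. Hence
$B\subseteq A_s$.

Put $d=\min(m,n)$. For $0\leq k\leq d$ let $\pi_k$ be the substitution
\[x_1=y_1=z_1,\quad\ldots,\quad x_k=y_k=z_k,\]
where the $z_i$ are new variables, and let $I_k=\{f\in A_s : \pi_k(f)=0\}$. Thus
$I_0=0$. Put also $I_{d+1}=A_s$.

\begin{lm}\label{step}
If $0\leq k\leq d$ and $f\in I_{k+1}$, then $\pi_k(f)\in\pi_k(B)$.
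\end{lm}
\begin{proof}
Write $x'=(x_{k+1},\ldots,x_m)$, $y'=(y_{k+1},\ldots,y_n)$ and
$z=(z_1,\ldots,z_k)$. Since $f$ is supersymmetric, $\pi_k(f)$ is symmetric in each
of the lists $x'$, $y'$, $z$, and every exponent of every $z_i$ in it is a multiple
of $p$. Moreover,
\[\pi_k(f)=D(x'|y')\,g\]
for a polynomial $g$. Indeed, if $k=d$, then $D(x'|y')=1$. If $k<d$, then
$\pi_{k+1}(f)=0$, so $\pi_k(f)$ is divisible by $y_{k+1}-x_{k+1}$. By symmetry it is
divisible by all the pairwise coprime factors $y_j-x_i$ with $i,j>k$.

The polynomial $D(x'|y')$ is symmetric in $x'$ and in $y'$ and does not involve $z$.
Hence $g$ is also a polynomial in $x'$, $y'$ and $(z_1^p,\ldots,z_k^p)$ that is
symmetric in each of these lists. By the fundamental theorem on symmetric
polynomials, $g$ is a polynomial in the elements
\[\sigma_i(x'),\qquad\sigma_j(y'),\qquad\sigma_l(z_1^p,\ldots,z_k^p)=\sigma_l(z)^p.\]

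From $\pi_k(E_x)=E_zE_{x'}$ and $\pi_k(E_y)=E_zE_{y'}$ we obtain
\begin{equation}\label{key}
E_{x'}=\pi_k(E_x/E_y)\cdot E_{y'},\qquad E_z^p=\pi_k(E_y^p)\cdot E_{y'}^{-p}.
\end{equation}
In both products, the coefficients of the first factor lie in $\pi_k(B)$, and those
of the second factor are symmetric polynomials in $y'$. So all $\sigma_i(x')$ and
$\sigma_l(z)^p$, and therefore $g$, lie in the algebra generated by $\pi_k(B)$ and
the symmetric polynomials in $y'$. Consequently $\pi_k(f)$ is a sum of terms
\[\pi_k(b)\cdot D(x'|y')h,\qquad\text{where $b\in B$ and $h\in K[y']$ is symmetric.}\]
By Lemma \ref{res}, $D(x'|y')h$ is a polynomial in the elements $c_r(x'|y')$, and
$c_r(x'|y')=\pi_k(c_r)$ by the first identity in \eqref{key}. Thus every term lies in
$\pi_k(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\leq k\leq d$ and $f\in I_{k+1}$. Lemma \ref{step} provides
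$b\in B\subseteq A_s$ with $f-b\in I_k$. Hence $I_{k+1}\subseteq B+I_k$, and
\[A_s=I_{d+1}\subseteq B+I_d\subseteq\ldots\subseteq B+I_0=B.\]
This proves the first statement. The second follows because
$\sigma_j(y)^p\in A_s(p)\subseteq A_s$.
\end{proof}

\section{Concluding remarks}

The idea of setting $x_1=y_1$ and observing that the kernel consists of multiples of
the resultant goes back to Stembridge \cite{s}; see also \cite{pt} and \cite{sv}. The
calculation in Lemma \ref{res} is modelled on the classical proof of Heine's formula
for a Hankel determinant of moments (see Chapter II of \cite{sz}). In Stembridge's
setting the variable $T$ disappears after the substitution, and one can pass from
$(m|n)$ to $(m-1|n-1)$. In our setting $T^p$ survives. The additional step here is to
keep the variables $z_i$ and to recover the symmetric polynomials in $z_i^p$ from the
second identity in \eqref{key}.

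The approach of \cite{gmz} is an induction based on the substitution $x_m=0$. It uses
the generators $\sigma_i(x)^p$, $\sigma_j(y)^p$ and
$u_k=\sigma_m(x)^k\sigma_n(y)^{p-k}$, $0<k<p$, of $A_s(p)$ found in \cite{lz}. Most
of the work goes into lifting $u_k$ from $(m-1|n)$ to $(m|n)$, either through Schur
superalgebras and their costandard modules or through a long calculation with
monomial symmetric polynomials. None of this is needed above. We note that
\[E_x^kE_y^{p-k}=(E_x/E_y)^kE_y^p\qquad(0\leq k\leq p)\]
has its coefficients in $B$. This expresses the omitted generators through ours: the
case $k=p$ gives the $\sigma_i(x)^p$, and for $0<k<p$ the leading coefficient is $u_k$.

The induction in \cite{gmz} also relies on the claim, made in the proof of its
Lemma 2.1, that an element of $A_s$ divisible by $x_m$ is divisible by
$\sigma_m(x)^p$ or by some $u_k$. This claim fails for $m=n=1$ and $f=x_1(x_1-y_1)$.
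(We refer to the arXiv version of July 2009 and have not compared it with the journal
version.) Our argument does not use any such claim.

Finally, it is shown in \cite{gmz} by a Noetherian argument that $A_s$ is finitely
generated. Theorem \ref{main} gives an explicit finite list of generators.

\begin{pr}
The $m+pn$ elements $c_r$ for $1\leq r\leq m+(p-1)n$ and $\sigma_j(y)^p$ for
$1\leq j\leq n$ generate $A_s$.
\end{pr}
\begin{proof}
The product $(E_x/E_y)E_y^p=E_xE_y^{p-1}$ is a polynomial in $t$ of degree
$m+(p-1)n$. For $r>m+(p-1)n$ this gives
$c_r=-\sum_{j=1}^n\sigma_j(y)^pc_{r-pj}$, where $c_0=1$ and $c_s=0$ for $s<0$. By
induction on $r$, every $c_r$ is a polynomial in the listed elements. Now apply
Theorem \ref{main}.
\end{proof}

\end{document}
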